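# A short proof of the probabilistic estimates for the two dimensional stochastic Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bricmont, Kupiainen and Lefevere on the long time analyticity of the randomly forced Navier–Stokes equation on the two dimensional torus, at arbitrary Reynolds number $R$. It rests on one application of Schwarz' inequality and one application of Itô's formula to a weighted enstrophy. It also improves their lower bound on the dissipation scale to order $R^{-1/2}$.

## 1. Introduction

The two dimensional Navier–Stokes equation with a smooth force, white in time, is globally well posed (see [11, Chapter 2]). For a force analytic in space, Bricmont, Kupiainen and Lefevere [1], building on Mattingly and Sinai [2], showed that the solution stays analytic. They also bounded, uniformly in the Reynolds number, the probability that its Fourier modes decay slowly.

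In this paper we derive their theorem from a single exponential martingale estimate, which covers the whole time interval at once.

We choose units in which the viscosity is one and the torus is $(\mathbf R/2\pi\mathbf Z)^2$. The velocity has zero average and satisfies

$$
du+\big((u\cdot\nabla)u-\Delta u+\nabla p\big)dt=dF,\qquad \nabla\cdot u=0 .
$$

Throughout, $k,l,m$ range over $\mathbf Z^2\setminus\{0\}$, and $k\times l=k_1l_2-k_2l_1$. The Fourier coefficients $\omega_k=\overline{\omega_{-k}}$ of the vorticity obey

$$
d\omega_k=\big(-|k|^2\omega_k+B_k(\omega)\big)dt+df_k,\qquad
B_k(\omega)=\sum_{l\ne k}\frac{k\times l}{|l|^2}\,\omega_{k-l}\,\omega_l . \tag{1}
$$

Here $f_k=\overline{f_{-k}}$ are Brownian motions with $Ef_k(s)f_l(t)=\min\{s,t\}\,\delta_{k,-l}\,\gamma_k$. As in [1], the Reynolds number is $R=\frac12\sum_k\gamma_k>0$, and we assume $\gamma_k\le C_0Re^{-|k|}$. We use this only through its consequence

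$$
S:=\sum_k e^{|k|/2}\gamma_k\le C_1R, \tag{2}
$$

where $C_1$ depends only on $C_0$.

Fix $r>1$ and $\alpha>1+r$. The enstrophy and the norms of [1] are

$$
\Phi=\tfrac12\sum_k|\omega_k|^2,\qquad
\|\omega\|_D=\sup_k|\omega_k|\,|k|^r e^{D^{-\alpha}|k|}.
$$

By a solution we mean a process with continuous modes and locally bounded enstrophy that satisfies (1) in integrated form. The initial condition is deterministic, and $\log^+=\max\{\log,0\}$.

**Theorem.** *Suppose $\|\omega(0)\|_{D_0}\le D_0^\alpha<\infty$. There is a random function $D_t$ such that, with probability one, $D_t<\infty$ and $\|\omega(t)\|_{D_t}<D_t^\alpha$ for all $t\ge0$. Moreover, there are constants $c=c(C_0)>0$ and $D_*=D_*(r,\alpha)$ such that, for all $t\ge2\alpha\log^+D_0$ and $D\ge D_*$,*

$$
{\rm Prob}\{\|\omega(t)\|_D\le D^\alpha\ \ \&\ \ \Phi(t)\le D^2\}\ \ge\ 1-2e^{-cD^2/R}. \tag{3}
$$

**Remark.** In [1], (3) is stated with a prefactor $C$, for $D^2>CR\log R$ and $t>C(\log D_0+\log K)$. There $K=\Phi(0)$, and the constants are required to stay bounded as $R\to\infty$. The Theorem contains that statement. Indeed, with the prefactor $2e^{cD_*^2/R}$, which stays bounded, (3) holds for every $D>0$, and no dependence on $K$ is needed.

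(For $K<1$, the term $\log K$ in [1] must be read as $0$. Otherwise the single pair of modes $\omega_{\pm k}(0)=|k|^{-r}$, with $D_0=|k|$ large, would allow arbitrarily small $t$, although $\|\omega(0)\|_D>D^\alpha$.)

We end this section with two comments. The first is about earlier proofs. The argument of [1] combines an exponential enstrophy estimate, bounds on Ornstein–Uhlenbeck processes, a contraction on time steps of length about $D^{-4\alpha}$, an improvement of the resulting bound in three ranges of $|k|$, and an induction for a Markov chain.

Analyticity for the stochastic equation was later studied in the Gevrey norms of Foias and Temam [3] by Mattingly [4] and Shirikyan [5]. See also Odasso [6] and Crisan and Mensah [7], who combine these norms with Itô's formula and stopping times. The usual Gevrey estimate gives a superlinear differential inequality. It controls the solution for a short time, and long time bounds need a separate a priori estimate. The inequality below closes by itself, so we need no separate enstrophy bound, no time steps and no Markov property.

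The second comment is about what we borrow. The exponential weights come from [3] and the idea of a trapping region from [2]. Shrinking the region at the rate $e^{-s/2}$, and taking exponential moments, come from [1]. That a conservation law gains a factor of the analyticity radius in the weighted estimate is known for the Euler equation [8, 9] and for dispersive equations [10]. Our observation is that, in two dimensions, this gain lets the viscosity absorb the whole nonlinear term when the radius is a small multiple of the inverse of the weighted norm. The weighted enstrophy then satisfies the same kind of inequality as the enstrophy itself. No result of [1]–[10] is used in the proof.

## 2. Exit probabilities

Let $\kappa=1/48$ and define

$$
\Psi_D(\omega)=D^{-2}\sum_k e^{2\kappa|k|/D}|\omega_k|^2,\qquad
V_D=\{\omega\mid\Psi_D(\omega)\le1\}.
$$

The regions $V_D$ increase with $D$. Everything follows from a bound on the probability of leaving a shrinking family of them.

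**Proposition.** *Let $D\ge1$, $t\ge0$ and $\Lambda(s)=e^{(t-s)/2}D$. If $\Psi_{\Lambda(0)}(\omega(0))\le\frac12$, then*

$$
{\rm Prob}\{\omega(s)\in V_{\Lambda(s)}\ \text{ for all } s\in[0,t]\}\ \ge\ 1-2e^{-D^2/(8S)}. \tag{4}
$$

**Proof of the Theorem.** If $\omega\in V_D$, then $\Phi\le D^2$ and $|\omega_k|\le De^{-\kappa|k|/D}$. When $D$ is so large that $D^{-\alpha}\le\kappa/(2D)$, this gives

$$
\|\omega\|_D\le D\sup_{x>0}x^re^{-\kappa x/(2D)}=\Big(\frac{2r}{e\kappa}\Big)^rD^{1+r}.
$$

Put $b=(\sum_k|k|^{-2r})^{1/2}$, so that $2\le b<\infty$. Since $\alpha>1+r$, we can choose $D_*\ge2b$ such that

$$
D\ge D_*,\ \ \omega\in V_D\quad\Longrightarrow\quad\|\omega\|_D<D^\alpha,\ \ \Phi\le D^2. \tag{5}
$$

Next, the hypothesis of the Proposition holds whenever

$$
\Lambda(0)=e^{t/2}D\ge2bD_0^\alpha . \tag{6}
$$

Indeed, (6) gives $\kappa/\Lambda(0)\le D_0^{-\alpha}$, and hence $\Psi_{\Lambda(0)}(\omega(0))\le\Lambda(0)^{-2}D_0^{2\alpha}b^2\le\frac14$.

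For $t\ge2\alpha\log^+D_0$ and $D\ge D_*$, (6) is satisfied. Since $\Lambda(t)=D$, the bounds (4), (5) and (2) yield (3), with $c=1/(8C_1)$.

Finally, let $t=n$ be any positive integer. Then (6) holds for all large $D$. Letting $D\to\infty$ in (4), we see that almost surely the whole path $\{\omega(s):0\le s\le n\}$ lies in one of the regions $V_{e^{n/2}D}$. Therefore

$$
D_t=\min\{D\in\mathbf N\mid D\ge D_*,\ \omega(t)\in V_D\}
$$

is almost surely finite for all $t$ simultaneously, and $\|\omega(t)\|_{D_t}<D_t^\alpha$ by (5). $\square$

**Remark.** We have shown that $|\omega_k(t)|\le D_te^{-\kappa|k|/D_t}$. For $R\ge1$ and $t\ge2\alpha\log^+D_0$, (4) shows that $D_t/\sqrt R$ has a Gaussian tail, uniformly in $R$ and $t$. Thus the dissipation scale is at least of order $R^{-1/2}$. The bound in [1] is $R^{-\alpha/2}$ with $\alpha>2$, up to a logarithm.

## 3. Weighted enstrophy bounds

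Let $\rho\ge0$, and let $\omega$ have finitely many nonzero modes. Set

$$
v_k=e^{\rho|k|}|\omega_k|,\qquad X=\sum_kv_k^2,\qquad Y=\sum_k|k|^2v_k^2,\qquad
T=\sum_ke^{2\rho|k|}\,\omega_{-k}B_k(\omega).
$$

The number $T$ is real, because $\overline{B_k}=B_{-k}$. Conservation of enstrophy by the nonlinearity says that $T=0$ for $\rho=0$. We need a quantitative form of this fact.

**Lemma.** $\ |T|\le6\rho\,X^{1/2}\,Y$.

**Proof.** Changing $k$ to $-k$, we have

$$
T=-\sum_{k+l+m=0}e^{2\rho|k|}\,\frac{k\times l}{|l|^2}\,\omega_k\omega_l\omega_m .
$$

In this sum $m\times l=-k\times l$. Pair each term with the one in which $k$ and $m$ are exchanged. The terms with $|k|=|m|$ cancel, and

$$
T={\sum}'\big(e^{2\rho|m|}-e^{2\rho|k|}\big)\frac{k\times l}{|l|^2}\,\omega_k\omega_l\omega_m ,
$$

where $\sum'$ runs over the triples with $k+l+m=0$ and $|k|<|m|$. The mean value theorem and $|m|\le|k|+|l|$ give

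$$
0\le e^{2\rho|m|}-e^{2\rho|k|}\le2\rho\,(|m|-|k|)\,e^{2\rho|m|}\le2\rho\,|l|\,e^{\rho(|k|+|l|+|m|)} .
$$

Using $|k\times l|\le|k||l|$ and then Schwarz' inequality, we get

$$
|T|\le2\rho\,{\sum}'|k|\,v_kv_lv_m
\le2\rho\,\Big({\sum}'|k|^2v_k^2v_l^2\Big)^{1/2}\Big({\sum}'v_m^2\Big)^{1/2}.
$$

A triple is determined by $(k,l)$, so the first sum on the right is at most $YX$. It is also determined by $(k,m)$, and at most $(2|m|+1)^2\le9|m|^2$ lattice points $k$ satisfy $|k|<|m|$. So the second sum is at most $9Y$. $\square$

## 4. Proof of the Proposition

We first prove (4) for the Galerkin system, in which (1) and the initial condition are kept for $|k|\le N$ and all other modes are set to zero. This is a finite dimensional equation with polynomial drift.

Use the notation of Section 3 with $\omega=\omega(s)$ and $\rho=\kappa/\Lambda(s)$. Note that $\rho\le\frac14$. Let

$$
Z(s)=\Psi_{\Lambda(s)}(\omega(s))=\Lambda(s)^{-2}X,\qquad
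\sigma=\min\big\{t,\ \inf\{s\mid Z(s)\ge1\}\big\}.
$$

We have $Z(0)\le\frac12$. All modes stay bounded while $Z\le1$, so the solution exists on $[0,\sigma]$.

Since $\frac{d}{ds}\Lambda^{-2}=\Lambda^{-2}$ and $\dot\rho=\rho/2$, Itô's formula gives

$$
dZ=\Lambda^{-2}\Big(X+\rho\sum_k|k|v_k^2+2T-2Y+\sum_{|k|\le N}e^{2\rho|k|}\gamma_k\Big)ds+dM. \tag{7}
$$

Here $M$ is the real martingale with $M(0)=0$ and $dM=2\Lambda^{-2}\sum_ke^{2\rho|k|}\omega_{-k}\,df_k$, stopped at $\sigma$. Because $e^{2\rho|k|}\gamma_k\le S$ and $\Lambda\ge D$, its quadratic variation satisfies

$$
d\langle M\rangle=4\Lambda^{-4}\sum_ke^{2\rho|k|}\gamma_k\,v_k^2\,ds\ \le\ \lambda^{-1}Z\,ds,
\qquad\lambda:=\frac{D^2}{4S}. \tag{8}
$$

For $s\le\sigma$ we have $\rho X^{1/2}=\kappa Z^{1/2}\le\kappa$, so the Lemma gives $2|T|\le12\kappa Y=Y/4$. Also $X\le Y$ and $\rho\sum_k|k|v_k^2\le Y/4$, since $|k|\ge1$. The bracket in (7) is therefore at most $-Y/2+S\le-X/2+S$. With (8), we obtain

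$$
dZ\ \le\ S\Lambda^{-2}ds+dM-\tfrac12Z\,ds\ \le\ S\Lambda^{-2}ds+dM-\tfrac\lambda2\,d\langle M\rangle .
$$

Integrate up to $\sigma$, multiply by $\lambda$, and use $\lambda S\int_0^t\Lambda^{-2}ds\le\lambda SD^{-2}=\frac14$:

$$
\lambda Z(\sigma)\le\frac\lambda2+\frac14+\Big(\lambda M(\sigma)-\frac{\lambda^2}2\langle M\rangle(\sigma)\Big).
$$

The exponential of the last bracket has expectation one, as $\langle M\rangle$ is bounded. By Chebyshev's inequality,

$$
{\rm Prob}\{Z(\sigma)\ge1\}\le e^{1/4-\lambda/2}\le2e^{-D^2/(8S)} .
$$

Outside this event, $\sigma=t$ and $Z<1$ on $[0,t]$. This proves (4) for the Galerkin system, uniformly in $N$.

It remains to remove the cutoff, which is routine. Write $\omega^N$ for the Galerkin solution and $E_N$ for its event in (4). By Fatou's lemma, the event that infinitely many $E_N$ occur has probability at least $1-2e^{-D^2/(8S)}$. Fix a realization of the noise in this event. For infinitely many $N$ we then have $\omega^N(s)\in V_{\Lambda(s)}$ on $[0,t]$, and in particular

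$$
|\omega_k^N(s)|\le\Lambda(0)\,e^{-\kappa|k|/\Lambda(0)} . \tag{9}
$$

By (1) and (9), for each $k$ the functions $\omega_k^N-f_k$ are Lipschitz on $[0,t]$, uniformly in these $N\ge|k|$. The Arzelà–Ascoli theorem and a diagonal argument give a subsequence along which every mode converges uniformly. The limit $\tilde\omega$ solves (1), by (9) and dominated convergence. By Fatou's lemma, $\tilde\omega(s)\in V_{\Lambda(s)}$ for all $s\in[0,t]$.

Finally, $\tilde\omega=\omega$ by the usual uniqueness argument. The noise cancels in the equation for the difference $w=u-\tilde u$ of the two velocities. Since $w$ is bounded in $H^1$ and $\partial_sw$ in $H^{-1}$, we may pair that equation with $w$ to get

$$
\frac d{ds}\|w\|_{L^2}^2\le2\|\nabla\tilde u\|_{L^\infty}\|w\|_{L^2}^2 .
$$

By (9), $\nabla\tilde u$ is bounded. As $w(0)=0$, Gronwall's inequality gives $w=0$. $\square$

## References

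[1] J. Bricmont, A. Kupiainen, R. Lefevere, Probabilistic estimates for the two dimensional stochastic Navier–Stokes equations, *J. Stat. Phys.* 100 (2000), 743–756; arXiv:math-ph/9912018.

[2] J. C. Mattingly, Ya. G. Sinai, An elementary proof of the existence and uniqueness theorem for the Navier–Stokes equations, *Commun. Contemp. Math.* 1 (1999), 497–516.

[3] C. Foias, R. Temam, Gevrey class regularity for the solutions of the Navier–Stokes equations, *J. Funct. Anal.* 87 (1989), 359–369.

[4] J. C. Mattingly, The dissipative scale of the stochastics Navier–Stokes equation: regularization and analyticity, *J. Stat. Phys.* 108 (2002), 1157–1179.

[5] A. Shirikyan, Analyticity of solutions for randomly forced two-dimensional Navier–Stokes equations, *Russian Math. Surveys* 57 (2002), 785–799.

[6] C. Odasso, Spatial smoothness of the stationary solutions of the 3D Navier–Stokes equations, *Electron. J. Probab.* 11 (2006), 686–699.

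[7] D. Crisan, P. R. Mensah, Spatial analyticity and exponential decay of Fourier modes for the stochastic Navier–Stokes equation, arXiv:2209.14862.

[8] C. D. Levermore, M. Oliver, Analyticity of solutions for a generalized Euler equation, *J. Differential Equations* 133 (1997), 321–339.

[9] I. Kukavica, V. Vicol, On the radius of analyticity of solutions to the three-dimensional Euler equations, *Proc. Amer. Math. Soc.* 137 (2009), 669–677.

[10] S. Selberg, D. O. da Silva, Lower bounds on the radius of spatial analyticity for the KdV equation, arXiv:1508.06116.

[11] S. Kuksin, A. Shirikyan, *Mathematics of Two-Dimensional Turbulence*, Cambridge University Press, 2012.
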